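\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\Mink}{\vec{\mathbb{M}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Crystallization of liquid frame bundles\\ and the maximal analytic extension of space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\emph{Abstract} --- In the theory of H\'elein and Vey, space-time is the space of leaves of a foliation which the field equations create on a 10-dimensional manifold. In Lorentzian signature it was not known when this space is Hausdorff. We prove that, for complete solutions, it is a Hausdorff orbifold under the null generic condition, and that for analytic solutions this can fail only along Killing horizons. The reason is a general fact: local isometries between analytic Lorentzian manifolds can have unbounded differentials only at Killing horizons. We deduce an existence and uniqueness theorem for the maximal analytic extension of a Lorentzian metric. This extension is a Hausdorff orbifold, into which every simply connected analytic extension is mapped by a local isometry. The only obstructions are carried by a group of periods in the center of the Killing algebra. They occur for the Taub--NUT metric and are absent whenever this center is trivial, which is the generic case. The extension theorem assumes no field equation, no causality condition and no completeness.

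\section{Introduction}

H\'elein and Vey \cite{HV} proposed to build General Relativity on a bare 10-dimensional manifold $\PP$, equipped with a 1-form with values in the Poincar\'e algebra. Their equations force $\PP$ to look locally like a bundle of orthonormal frames, and space-time should then appear as the space of leaves of a foliation. In Euclidean signature the compactness of the structure group makes this picture global. For the Lorentz group they left the question open \cite[\S 6.3]{HV}: the space of leaves of a complete solution might not be separated, and the leaves might even be dense.

The same difficulty has a long history in General Relativity. One speaks of \emph{the} maximal analytic extension of a metric, but Misner \cite{Misner} showed that the Taub metric has two analytic extensions which cannot be merged into a Hausdorff manifold. If one glues them, frames on the two horizons remain separated. However they are approached by frames which differ by larger and larger boosts, so that the underlying points are not separated. Both problems thus ask when the Lorentz group acts properly on a manifold which is locally a frame bundle.

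We show that in the analytic category a failure of properness always has the origin found in Misner's example, namely a Killing horizon. This gives a global form of the crystallization mechanism of \cite{HV} in Lorentzian signature. It also provides the Hausdorff property which is needed to construct a maximal analytic extension.

\subsection{Overview of the paper}

The manifolds which arise in \cite{HV} were studied by J. Pierard de Maujouy \cite{PdM1,PdM2} under the name of generalised frame bundles. He showed that singular base spaces must be allowed, and he obtained a base space by \emph{assuming} that the action is proper. In the work of R.L. Fernandes and I. Struchiner \cite{FS} on Cartan's realization problem, properness is part of the definition of a solution.

Concerning extensions, P.T. Chru\'sciel \cite{Chrusciel} and J. Sbierski \cite{Sbierski} proved local uniqueness at the boundary for two extensions in which one and the same causal curve has an end point. This hypothesis excludes Misner's phenomenon. Chru\'sciel and J. Cortier \cite{CC} proved a uniqueness theorem for extensions which satisfy a completeness condition, and pointed out that a classification of maximal analytic extensions was missing. Canonical extensions were constructed by V.A. Popov \cite{Popov1,Popov2} for Riemannian metrics whose Killing algebra has no center, and by C. Bavard and P. Mounoud \cite{BM} for Lorentzian surfaces with a Killing field.

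After some preliminaries in Section \ref{secliquid}, we prove in Section \ref{secgraphs} the local result on which the rest depends (Theorem \ref{thhorizon}):
\begin{quote}
\emph{if germs of isometries between analytic space-times map $x_k$ to $y_k$, with $x_k\to x$ and $y_k\to y$, and if their differentials are unbounded, then $x$ and $y$ lie on Killing horizons.}
\end{quote}
This may be compared with the theorem of V. Moncrief and J. Isenberg \cite{MI}, who produce a Killing horizon from the Einstein equations and a compact Cauchy horizon with closed generators. Here neither is needed. We borrow from G. D'Ambra and M. Gromov \cite[\S 7.4]{DG} and A. Zeghib \cite{Zeghib} the idea of passing to the limit in the graphs of isometries, and from Gromov \cite{Gromov} the idea of treating local isometries as the points of a semianalytic set. The Killing field comes from a further observation: the limit graph lies in the frontier of this set, and the frontier has too small a dimension for the Killing algebra to act freely on it.

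Section \ref{seccrystal} deals with the question of H\'elein and Vey. A smooth solution with complete leaves is the frame bundle of a Hausdorff orbifold as soon as it satisfies the null generic condition of the singularity theorems (Theorem \ref{thsmooth}). For an analytic solution the only obstruction is a Killing horizon. If the solution is moreover complete and simply connected, this horizon belongs to a \emph{central} Killing field whose flow lies in a \emph{compact torus} (Theorem \ref{thanalytic}). The last point uses o-minimality of Pfaffian closures \cite{Speissegger}.

In Section \ref{secmaximal} we attach to an analytic metric a subgroup $\Lambda$ of the center of its Killing algebra. This is the group of periods known from the integration of Lie algebroids \cite{AM,CF,FS}, and it plays the role of a NUT charge. Our main result is Theorem \ref{thmain}:
\begin{quote}
\emph{if $\Lambda$ is discrete and no Killing field in its linear span has a horizon in an analytic continuation of the metric, then the metric has a unique maximal analytic extension, which is a Hausdorff orbifold.}
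\end{quote}
The hypothesis is empty if the center is trivial. It is also close to being necessary: for Einstein metrics only the case of degenerate horizons is left undecided. For metrics without local isometries we obtain an analytic counterpart of the theorem of Choquet-Bruhat and Geroch \cite{CBG}, with embeddings and without orbifold points (Corollary \ref{corfree}). Section \ref{secdiscussion} contains examples and states what remains open. The Annex lists the results on invariants and on definable sets which we use.

\subsection{Summary of notations}
\begin{itemize}
\item $(\Mink,\mathsf h)$ is the Minkowski vector space of dimension $n\geq 4$, and $N:=n(n+1)/2$. The case of \cite{HV} is $n=4$, $N=10$.
\item $\GG_0:=SO_0(1,n-1)$, $\GG$ is its simply connected double cover, $\mathfrak g$ is their Lie algebra and $\mathfrak p:=\mathfrak g\ltimes\Mink$.
\item Manifolds are Hausdorff and second countable, and \emph{analytic} means real analytic. Simply connected spaces are connected.
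\item A \emph{space-time} is an $n$-dimensional Lorentzian manifold $(\XX,\mathsf g)$ together with a finite, possibly empty, family $\Phi$ of covariant tensor fields (torsion, matter fields). \emph{Isometries and Killing fields are required to preserve $\Phi$.} When two space-times are compared, their tensors have the same types.
\item A submanifold is \emph{totally geodesic} if its tangent spaces are parallel along it. A \emph{horizon} is a totally geodesic null hypersurface, however small. It is a \emph{horizon of $X$}, or a \emph{Killing horizon}, if $X$ is a non-zero Killing field defined near it and normal to it at each of its points. The field $X$ is allowed to have zeros, as on a bifurcation surface.
\item $\exp X$ is the time one flow of a vector field $X$, and $\kk$ denotes an algebra of germs of Killing fields, with center $\zz$.
\end{itemize}

\section{Liquid frame bundles}\label{secliquid}

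\subsection{The local model}

We call \emph{liquid bundle} an $N$-dimensional manifold $\PP$ with a $\mathfrak p$-valued 1-form $\eta=(\alpha,\omega)$ of rank $N$ everywhere, such that
\begin{equation}\label{structure}
d\alpha+\omega\wedge\alpha=\frac12T_{cd}\,\alpha^c\wedge\alpha^d,\qquad
d\omega+\omega\wedge\omega=\frac12R_{cd}\,\alpha^c\wedge\alpha^d
\end{equation}
for some functions $T$ and $R$. Every solution of the equations of \cite{HV} is a liquid bundle, and (\ref{structure}) is the only part of these equations that we use. For $u\in\mathfrak p$ let $\xi_u$ be the vector field such that $\eta(\xi_u)=u$. We allow $\PP$ to carry also a finite family $\Phi$ of functions with values in covariant tensors on $\Mink$, such that $\xi_u\Phi=-u\cdot\Phi$ for $u\in\mathfrak g$.

A \emph{morphism} is a map which preserves $\eta$ and $\Phi$. It is a local diffeomorphism and, on a connected manifold, it is determined by the image of one point. A \emph{Killing field} of $\PP$ is a vector field whose flow consists of morphisms. It commutes with all the $\xi_u$.

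The fields $\xi_u$, $u\in\mathfrak g$, span the foliation $\alpha=0$ and define an action of $\mathfrak g$. We say that $\PP$ is \emph{vertically complete} if they are complete. They then integrate to a locally free right action of $\GG$ \cite{Palais1}, whose orbits are the leaves, and $g\in\GG$ pulls $\eta$ back to $\mathrm{Ad}_{g^{-1}}\eta$. Following \cite{HV} we say that $\PP$ is \emph{complete} if the Riemannian metric $G:=\sum_A(\eta^A)^2$ is complete. In this case $\PP$ is vertically complete and its global Killing fields, which preserve $G$, are complete. We use completeness only through these two consequences.

A \emph{transversal} is an $n$-dimensional submanifold $\Sigma$ on which $e:=\alpha|_\Sigma$ is a coframe. It is a space-time, with metric $\mathsf h(e,e)$ and a metric connection $A:=\omega|_\Sigma$. Its spin frame bundle $\Sigma\times\GG$ is a liquid bundle for the form $(g^{-1}e,\,g^{-1}Ag+g^{-1}dg)$. By \cite[Lemma 5.1]{HV} the map
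\[
\theta_\Sigma(x,g):=x\cdot g
\]
is a morphism from a neighborhood of $\Sigma\times\{1\}$ to $\PP$. If $\PP$ is vertically complete, then $\theta_\Sigma$ is by equivariance a morphism on all of $\Sigma\times\GG$. Germs of Killing fields of $\PP$ and of $\Sigma$ correspond to each other. We say that $z\in\PP$ lies on a horizon if it does so in a transversal through $z$.

The Levi-Civita connection differs from $A$ by a universal linear expression in the torsion. We add the same expression to $\omega$ and include $T$ in $\Phi$. This changes neither the morphisms nor the fields $\xi_u$, $u\in\mathfrak g$. Hence \emph{we assume from now on that $T=0$}. For $v\in\Mink$ the integral curves of $\xi_v$ in $\Sigma\times\GG$ are then the horizontal lifts of geodesics.

\subsection{Crystallization and liquid pairs}

We say that a vertically complete liquid bundle \emph{crystallizes} if $\GG$ acts properly. The stabilizers are then finite. By the slice theorem \cite{Palais2}, $\PP/\GG$ is a Hausdorff Lorentzian orbifold and $\PP$, if connected, is its bundle of oriented and time-oriented frames or a bundle of spin frames. Conversely a simply connected Lorentzian orbifold is the quotient by $\GG$ of the universal cover of a component of its frame bundle. Local isometries between simply connected orbifolds correspond to morphisms between these covers.

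A \emph{liquid pair} is a pair $(z,z')$ for which there are sequences
\begin{equation}\label{pair}
z_k\to z,\qquad z_k\cdot g_k\to z',\qquad g_k\to\infty\ \hbox{ in }\GG.
\end{equation}
This relation is symmetric, and $\PP$ crystallizes if and only if it has no liquid pair.

\begin{lemm}\label{lemtransition}
Let $(z,z')$ be a liquid pair and let $\Sigma\ni z$, $\Sigma'\ni z'$ be transversals, with coframes $e$, $e'$. After multiplying $g_k$ on both sides by elements which tend to $1$, there are $x_k\in\Sigma$ and $y_k\in\Sigma'$ with $x_k\to z$, $y_k\to z'$ and $y_k=x_k\cdot g_k$. Moreover there are germs of isometries $f_k:(\Sigma,x_k)\to(\Sigma',y_k)$ whose differentials, read in $e$ and $e'$, are $g_k^{-1}$. In particular $df_k$ is unbounded.
\end{lemm}
\emph{Proof} --- Write $z_k=x_k\cdot a_k$ and $z_k\cdot g_k=y_k\cdot b_k$ with $a_k,b_k\to1$, and replace $g_k$ by $a_kg_kb_k^{-1}$. The germ of morphism $\theta_{\Sigma'}^{-1}\circ\theta_\Sigma$ which maps $(x_k,g_k)$ to $(y_k,1)$ preserves the leaves, so it covers a germ $f_k$. Since it preserves $\alpha$ and $\Phi$, this germ is an isometry, and $f_k^*e'=g_k^{-1}e$ at $x_k$. \qed

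\section{Limits of graphs of isometries}\label{secgraphs}

Let $\XX$, $\XX'$ be two space-times and $W:=\XX\times\XX'$. For covariant tensors we write $\Phi\ominus\Phi':=\pr_1^*\Phi-\pr_2^*\Phi'$, and we endow $W$ with the metric $\mathsf g\ominus\mathsf g'$. Its connection is the product connection. The graph of a local isometry is isotropic and totally geodesic.

Let $\mathcal G$ be the Grassmann bundle of $n$-planes tangent to $W$. Let $\DD\subset\mathcal G$ be the closed set of planes which are not graphs over $T\XX$, and let $\II\subset\mathcal G\setminus\DD$ be the set of planes tangent to graphs of local isometries. If $f_k$ are germs of isometries whose sources and targets converge and whose differentials are unbounded, then a subsequence of the corresponding planes converges to a plane of $\DD$.

Using an auxiliary Riemannian norm we set
\[
S_E:=\exp\{v\in E;\ |v|<\varepsilon\},\qquad E\in\mathcal G.
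\]
All the planes considered will be close to a given one, and $\varepsilon>0$ is fixed so small that the $S_E$ are embedded submanifolds.

\subsection{The limit horizon}

The following lemma is the argument of \cite{DG,Zeghib}.

\begin{lemm}\label{lemlimit}
Let $E\in\DD$ be a plane at $(x,y)$. Assume that $E$ is a limit of planes $E_k$ such that $S_{E_k}$ is isotropic and totally geodesic. Then $S:=S_E$ has the same properties, and $\pr_1$ maps a neighborhood of $(x,y)$ in $S$ onto a horizon $\mathcal N$ through $x$. On this neighborhood a vector $(v,0)$ is tangent to $S$ if and only if $v$ is normal to $\mathcal N$.
\end{lemm}
\emph{Proof} --- The exponential parametrizations of the $S_{E_k}$ converge smoothly, so $S$ is isotropic and totally geodesic. A totally null subspace of a Lorentzian vector space has dimension at most one. Since $E\in\DD$, the kernel of $\pr_1|_E$ is therefore $0\oplus\ell'$ for a null line $\ell'$. By isotropy $\pr_2E\subset\ell'^\perp$. Hence $\pr_2|_E$ is not injective, and its kernel is $\ell\oplus0$ for a null line $\ell$. Now $\pr_1E$ has dimension $n-1$ and lies in $\ell^\perp$, so $\pr_1E=\ell^\perp$.

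The bundle $TS$ and the splitting of $TW$ are parallel along $S$. Hence $\ell$ extends to a parallel line field along $S$ with the same properties, and $\pr_1|_S$ has constant rank $n-1$. Locally it is a submersion onto a hypersurface $\mathcal N$, whose tangent spaces $\ell^\perp$ are null and parallel along $\mathcal N$. \qed

\subsection{The set of local isometries in the analytic case}

Assume now that $\XX$ and $\XX'$ are analytic and fix a plane $E$ at $(x,y)$. We shrink $\XX$ to a ball around $x$. By Proposition \ref{propinvariants} all the germs of Killing fields then extend to $\XX$, and form a Lie algebra $\kk$.

For a plane $E'$, for $v\in E'$ and for $X\in\kk$, both small, we define a plane $\Psi_{E'}(v,X)$ as follows. We transport $E'$ parallelly along the geodesic $t\mapsto\exp(tv)$, $0\leq t\leq1$, and then we apply the differential of $(\exp X,\mathrm{id})$. This depends analytically on $(E',v,X)$. Both operations preserve the splitting of $TW$, and hence preserve $\DD$.

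\begin{lemm}\label{lemkernel}
Assume that $S_{E'}$ is totally geodesic and that $(v,X)\neq0$ is in the kernel of the differential of $\Psi_{E'}$ at the origin. Then $X\neq0$, and $(X,0)$ is tangent to $S_{E'}$ near the base point $w$ of $E'$.
\end{lemm}
\emph{Proof} --- The connection identifies $T_{E'}\mathcal G$ with $T_wW\oplus\mathrm{Hom}(E',T_wW/E')$. Set $Y:=(X,0)$. Then
\[
d\Psi_{E'}(v,X)=\big(v+Y(w),\ \nabla Y|_{E'}\bmod E'\big).
\]
If this vanishes, then $X\neq0$, $Y(w)\in E'$ and $\nabla_uY\in E'$ for all $u\in E'$. Since $Y$ is a Killing field of $W$, it is a Jacobi field along each geodesic of $S_{E'}$ issued from $w$. Its initial data are tangent to $S_{E'}$, which is totally geodesic, so it remains tangent to $S_{E'}$. \qed

\begin{lemm}\label{lemstructure}
Let $C$ be a small open cube centered at $E$ in an analytic chart of $\mathcal G$, and let $\varepsilon$ be small.
\begin{enumerate}
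\item[(i)] $\II$ is closed in $\mathcal G\setminus\DD$, and $\II\cap C$ is definable in $\R_{\mathrm{an}}$.
\item[(ii)] If $E'\in\II\cap C$, then $S_{E'}$ is isotropic and totally geodesic, and $\Psi_{E'}(v,X)\in\II$ for $|v|,|X|<\varepsilon$.
\item[(iii)] $\II$ is an analytic submanifold of dimension $n+\dim\kk$, and $\Psi_{E'}$ parametrizes a neighborhood of each $E'\in\II$ in $\II$.
\end{enumerate}
\end{lemm}
\emph{Proof} --- (i) Let $\mathcal J$ be the set of planes $E'$ such that $\exp|_{E'}$ pulls back $\mathsf g\ominus\mathsf g'$ and $\Phi\ominus\Phi'$ to tensors which vanish near $0$. Since isometries commute with exponential maps, $\II=\mathcal J\setminus\DD$. Choose a basis of $E'$ which depends analytically on $E'$. The Taylor coefficients at $0$ of the pulled back tensors are analytic functions of $E'$ near $\overline C$, and $\mathcal J$ is their common zero set. So $\mathcal J$ is closed. By Proposition \ref{proptame}(a), finitely many of these functions define $\mathcal J\cap\overline C$. The set $\DD$ is defined by the vanishing of a determinant, and (i) follows.

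(ii) Near its base point $S_{E'}$ is the graph of an isometry. By analyticity the whole of $S_{E'}$ is totally geodesic, and $\mathsf g\ominus\mathsf g'$ and $\Phi\ominus\Phi'$ vanish on it. Its tangent planes are the parallel transports $\Psi_{E'}(v,0)$ of $E'$, so they avoid $\DD$ and belong to $\II$. Lastly $(\exp X,\mathrm{id})$ maps the graph of an isometry $f$ to the graph of $f\circ\exp(-X)$.

(iii) A non-zero field $(X,0)$ cannot be tangent to a graph. So $\Psi_{E'}$ is an immersion at the origin, by Lemma \ref{lemkernel}. Use the isometry corresponding to $E'$ to identify $\XX'$ locally with $\XX$, and choose a local orthonormal frame field $s$. A plane $E''\in\II$ close to $E'$ corresponds to a germ of isometry which maps a frame $s(x'')$ to a nearby frame. By Lemma \ref{lembox}, applied to the frame bundle, this germ is that of $\exp(-X)$ for a small $X\in\kk$. Hence $E''=\Psi_{E'}(v,X)$, where $(v,X)\to0$ as $E''\to E'$. \qed

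\subsection{The Killing horizon}

\begin{lemm}\label{lemfrontier}
Let $\mathfrak a\subset\kk$ be a subalgebra and let $\mathcal A\subset\II$ be a submanifold of dimension $n+\dim\mathfrak a$. Assume that:
\begin{enumerate}
\item[(i)] $\mathcal A\cap C$ is definable in some o-minimal structure on the real field;
\item[(ii)] $\Psi_{E'}(v,X)\in\mathcal A$ whenever $E'\in\mathcal A\cap C$, $X\in\mathfrak a$ and $|v|,|X|<\varepsilon$.
\end{enumerate}
If $E\in\DD$ is in the closure of $\mathcal A$, then $x$ lies on a horizon of an element of $\mathfrak a$.
\end{lemm}
\emph{Proof} --- By Lemma \ref{lemstructure}(ii) we can apply Lemma \ref{lemlimit}. Thus $S_E$ is totally geodesic and defines a horizon $\mathcal N$ through $x$.

Let $(v,X)\in E\times\mathfrak a$ be small. By (ii) and continuity, $\Psi_E(v,X)$ is in the closure of $\mathcal A\cap C$. It belongs to $\DD$, hence not to $\mathcal A$. So $\Psi_E$ maps a neighborhood of $0$ in $E\times\mathfrak a$ into the frontier of $\mathcal A\cap C$. By Proposition \ref{proptame}(b) this frontier has dimension less than $n+\dim\mathfrak a$. Hence the differential of $\Psi_E$ at the origin is not injective on $E\times\mathfrak a$. Lemma \ref{lemkernel} gives a non-zero $X\in\mathfrak a$ such that $(X,0)$ is tangent to $S_E$ near $(x,y)$. By Lemma \ref{lemlimit}, $X$ is normal to $\mathcal N$ near $x$. \qed

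\begin{theo}\label{thhorizon}
Let $\XX$ and $\XX'$ be analytic space-times, and let $f_k:(\XX,x_k)\to(\XX',y_k)$ be germs of isometries with $x_k\to x$ and $y_k\to y$.
\begin{enumerate}
\item[(a)] If $df_k(x_k)$ is unbounded, then $x$ and $y$ lie on Killing horizons.
\item[(b)] Otherwise a subsequence of $df_k(x_k)$ converges to the differential of a germ of isometry $f:(\XX,x)\to(\XX',y)$. If there is no non-zero Killing field near $x$, then almost all the $f_k$ of this subsequence are germs of $f$.
\end{enumerate}
\end{theo}
\emph{Proof} --- In case (a) a subsequence of the tangent planes of the graphs converges to some $E\in\DD$. Lemma \ref{lemfrontier} applies to $\mathcal A=\II$ and $\mathfrak a=\kk$, by Lemma \ref{lemstructure}, and gives the claim for $x$. The inverses of an unbounded sequence of Lorentz transformations are unbounded, so the same holds for $y$. In case (b) a limit plane is outside $\DD$, and we apply Lemma \ref{lemstructure}(i) and (iii). \qed

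This settles the local part of Misner's problem.

\begin{coro}\label{cormisner}
Let $\XX_1$ and $\XX_2$ be analytic space-times which contain $\XX$ as an open subset. Let $x_k\in\XX$ converge to $p_1$ in $\XX_1$ and to $p_2$ in $\XX_2$. Unless both $p_1$ and $p_2$ lie on Killing horizons, the germs $(\XX_1,p_1)$ and $(\XX_2,p_2)$ are isometric. If there is no non-zero Killing field near $p_1$, the isometry can be chosen to coincide with the identity of $\XX$ near infinitely many of the $x_k$.
\end{coro}
\emph{Proof} --- Apply Theorem \ref{thhorizon} to the germs at $x_k$ of the identity of $\XX$. \qed

\section{The crystallization theorems}\label{seccrystal}

\subsection{Smooth solutions}

A liquid bundle satisfies the \emph{null generic condition} if, for each null vector $l\in\Mink$, each maximal integral curve of $\xi_l$ contains a point where the quadratic form $v\mapsto\mathsf h(R(v,l)l,v)$ is not identically zero on $l^\perp$. For a frame bundle this is the usual condition on null geodesics \cite{HE}.

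\begin{theo}\label{thsmooth}
Let $\PP$ be a smooth vertically complete liquid bundle and let $(z,z')$ be a liquid pair. Then there is a null vector $l\in\Mink$ such that every point of the maximal integral curve of $\xi_l$ through $z$ lies on a horizon with normal $l$. In particular $\PP$ crystallizes if it satisfies the null generic condition.
\end{theo}
\emph{Proof} --- \textbf{Step 1} --- We use Lemma \ref{lemtransition} and work in $W=\Sigma\times\Sigma'$. Let $E_k$ be the plane tangent to the graph of $f_k$ at $(x_k,y_k)$. In the coframes $e$, $e'$ it is the graph of $g_k^{-1}$. After extracting a subsequence, $E_k\to E\in\DD$. As a subspace of $\Mink\oplus\Mink$, the plane $E$ is not affected by the modification of $g_k$ made in that lemma.

\noindent\textbf{Step 2} --- We show that $S_{E_k}$ is isotropic and totally geodesic, although $f_k$ is only a germ. Let $v=(v_1,v_2)\in E_k$ with $|v|<\varepsilon$, and set $u:=e'(v_2)=g_k^{-1}e(v_1)$. Let $c_v$ and $c'_v$ be the integral curves of $\xi_u$ in $\Sigma\times\GG$ and in $\Sigma'\times\GG$, issued from $(x_k,g_k)$ and $(y_k,1)$. They are horizontal lifts of the geodesics with initial velocities $v_1$ and $v_2$, so they exist on $[0,1]$. Their images in $\PP$ are integral curves of $\xi_u$ with the same origin. Since $\PP$ is Hausdorff, they coincide:
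\[
\theta_\Sigma(c_v(1))=\theta_{\Sigma'}(c'_v(1)).
\]
Fix $v_0$. By continuity, for $v$ near $v_0$ the point $c'_v(1)$ is the image of $c_v(1)$ by one and the same local branch of $\theta_{\Sigma'}^{-1}\circ\theta_\Sigma$. This branch covers a local isometry, whose graph therefore contains $\exp v$. So $S_{E_k}$ is near each of its points the graph of an isometry. By Lemma \ref{lemlimit}, $z$ lies on a horizon whose normal $l$ satisfies $(l,0)\in E$.

\noindent\textbf{Step 3} --- Choose $l_k\to l$ with $g_k^{-1}l_k\to0$. If $\exp(t\xi_l)z$ is defined, then for large $k$
\[
\big(\exp(t\xi_{l_k})z_k\big)\cdot g_k=\exp\big(t\xi_{g_k^{-1}l_k}\big)(z_k\cdot g_k)\longrightarrow z'.
\]
Hence $(\exp(t\xi_l)z,z')$ is a liquid pair, with the same sequence $g_k$. By Step 2, $\exp(t\xi_l)z$ lies on a horizon with normal $l$. The normal line of a horizon is parallel along it, so $R(v,l)l\in\R l$ for $v\in l^\perp$. Thus the null generic condition fails on this curve. \qed

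\subsection{Analytic solutions}\label{paranalytic}

Let $\PP$ be a connected analytic liquid bundle. We say that its Killing fields are \emph{global} if all their germs extend to $\PP$. By Proposition \ref{propinvariants} this holds when $\PP$ is simply connected. Let then $X_1,\dots,X_m$ be a basis of the Killing algebra $\kk$. We \emph{mark} $\PP$ by adding to $\Phi$ the functions $\alpha(X_j)$, with their index lowered.

A Killing field $Y$ such that $\alpha(Y)=0$ on an open set is zero, because (\ref{structure}) gives $0=\mathrm{Lie}_Y\alpha=-\omega(Y)\alpha$ there. Hence the morphisms of the marked bundle are those which preserve each $X_j$, and its Killing algebra is the center $\zz$ of $\kk$.

If the elements of $\zz$ are complete, they generate a free action of a group $Z=\zz/\Lambda_\PP$, where $\Lambda_\PP$ is a discrete subgroup of $\zz$. We denote by $\tor$ the linear span of $\Lambda_\PP$. It is the Lie algebra of the maximal compact torus $\mathbb T$ of $Z$, and we call its elements \emph{toral} Killing fields.

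\begin{theo}\label{thanalytic}
Let $\PP$ be an analytic vertically complete liquid bundle and let $(z,z')$ be a liquid pair.
\begin{enumerate}
\item[(a)] The point $z$ lies on a horizon of a Killing field $X$.
\item[(b)] If $\PP$ is connected and its Killing fields are global, $X$ can be chosen in $\zz$.
\item[(c)] If moreover the elements of $\zz$ are complete, $X$ can be chosen in $\tor$.
\end{enumerate}
\end{theo}
\emph{Proof} --- Part (a) follows from Lemma \ref{lemtransition} and Theorem \ref{thhorizon}, and (b) is (a) for the marked bundle. We prove (c), working with the marked bundle.

\noindent\textbf{Step 1} --- The element $-1\in\GG$ acts by a morphism, hence freely or trivially. Replacing $\PP$ by $\PP/\{\pm1\}$ preserves the hypotheses and divides $Z$ by a group of order at most two, so it does not change $\tor$. We may thus assume that $\GG_0$ acts on $\PP$. We take small analytic transversals in Lemma \ref{lemtransition} and use the notations of Section \ref{secgraphs} for $W=\Sigma\times\Sigma'$. The Killing algebra of $\Sigma$ is now $\zz$. The planes $E_k\in\II$ defined by the $f_k$ converge, after extraction, to some $E\in\DD$.

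\noindent\textbf{Step 2} --- Let $\II_0$ be the open and closed subset of $\II$ made of the planes which, read in $e$ and $e'$, are graphs of some $g^{-1}\in\GG_0$. Consider such a plane $E'$, at a point $(x',y')$. The corresponding isometry lifts to the frame bundles, and yields a germ of morphism
\[
\phi_{E'}:(\PP,x'\cdot g)\longrightarrow(\PP,y').
\]
Let $\II_1\subset\II_0$ be the set of planes for which $\phi_{E'}$ is a germ of an element $\tau(E')$ of $Z$. We have $E_k\in\II_1$ and $\tau(E_k)=1$.

If we replace $E'$ by $\Psi_{E'}(v,X)$, with $(v,X)$ small, then $\phi_{E'}$ is replaced by the germ of $\phi_{E'}\circ\exp(-X)$ at a nearby point. Morphisms which agree near one point of a connected open set agree on this set. So, by Lemma \ref{lemstructure}(iii), $\II_1$ is open and closed in $\II$, and
\begin{equation}\label{tau}
\tau\big(\Psi_{E'}(v,X)\big)=\tau(E')\exp(-X).
\end{equation}
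This relation extends to all $E'\in\II_1\cap C$ and $|v|,|X|<\varepsilon$. Indeed we can apply it step by step along the paths $s\mapsto\Psi_{E'}(sv,0)$ and $s\mapsto\Psi_{E'}(v,sX)$, which lie in $\II$.

\noindent\textbf{Step 3} --- The group $Z/\mathbb T$ is the vector space $\zz/\tor$. Let $\bar\tau:\II_1\to\zz/\tor$ be induced by $\tau$, and set $\mathcal A:=\bar\tau^{-1}(0)$. By (\ref{tau}), $\bar\tau$ is an analytic submersion, with
\begin{equation}\label{dtau}
d\bar\tau\big(d\Psi_{E'}(v,X)\big)=-X\bmod\tor.
\end{equation}
So $\mathcal A$ is a submanifold of dimension $n+\dim\tor$. It contains the $E_k$ and satisfies hypothesis (ii) of Lemma \ref{lemfrontier} with $\mathfrak a=\tor$.

The set $\II_1\cap C$ is a union of connected components of $\II\cap C$, so it is definable in $\R_{\mathrm{an}}$. The linear map $d\Psi_{E'}$ depends analytically on $E'$ in a neighborhood of $\overline C$, and for $E'\in\II$ its image is $T_{E'}\II$. Hence (\ref{dtau}) shows that $d\bar\tau$ is definable in $\R_{\mathrm{an}}$ over $\II_1\cap C$. By Lemma \ref{lemprimitive}, $\bar\tau|_{\II_1\cap C}$ is definable in an o-minimal structure, and so is $\mathcal A\cap C$. Lemma \ref{lemfrontier} now gives the result. \qed

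\begin{coro}\label{corcomplete}
Let $\PP$ be a connected, complete and analytic liquid bundle, for instance a complete analytic solution of the equations of \cite{HV}. Let $\widetilde\PP$ be its universal cover. Assume that no toral Killing field of $\widetilde\PP$ has a horizon, as is the case if $\zz=0$. Then $\widetilde\PP/\GG$ is a Hausdorff Lorentzian orbifold, and the space of leaves of $\PP$ is its quotient by an isometric action of $\pi_1(\PP)$.
\end{coro}
\emph{Proof} --- The bundle $\widetilde\PP$ is complete and its Killing fields are global, hence complete. So it crystallizes by Theorem \ref{thanalytic}(c). Deck transformations are morphisms and commute with $\GG$. \qed

\section{The maximal analytic extension}\label{secmaximal}

In this section all space-times and liquid bundles are analytic. We fix a germ $\mathfrak m$ of liquid bundle, for instance the germ of the frame bundle of a space-time at some frame. Let $\kk$ be its Killing algebra and $\zz$ the center of $\kk$. We first construct a maximal liquid bundle which contains $\mathfrak m$. This step adapts the theory of \cite{AM,CF,FS}, and we give a direct proof. We then use Theorem \ref{thanalytic} to make this bundle crystallize.

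\subsection{The space of marked germs}

A \emph{marked bundle} is a liquid bundle with a Lie algebra homomorphism from $\kk$ to its Killing fields, which at each point is an isomorphism onto the algebra of germs of Killing fields. As in Paragraph \ref{paranalytic} we regard the marking as a part of $\Phi$, so that the remaining Killing algebra is $\zz$. Let $\LL$ be the set of isomorphism classes of germs of marked bundles. Each marked bundle has a map $c$ to $\LL$, which sends a point to the germ at this point. The germ $\mathfrak m$ has a tautological marking.

\begin{lemm}\label{lemgerms}
Each connected component of $\LL$ is, in a natural way, an analytic manifold for which the maps $c$ are submersions. The fields $\xi_u$ project to $\LL$, and their projections are complete for $u\in\mathfrak g$.
\end{lemm}
\emph{Proof} --- Each point of a marked bundle has a neighborhood $V\times B$, where $V$ is transverse to the orbits of $\zz$ and $B$ is a ball of $\zz$, on which $\zz$ acts by translations. The map $c$ factors through $V$. By Lemma \ref{lembox} it is injective on $V$ if $V$ is small. We take the maps $c|_V$ as charts. If two of them take the same value, there is a local marked isomorphism between the two bundles, and the change of charts is this isomorphism followed by the projection onto the second transversal. So the charts are analytically compatible.

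The invariants of Proposition \ref{propinvariants} descend to continuous functions on $\LL$ which separate points. Hence $\LL$ is Hausdorff. The fields $\xi_u$ are invariant under local isomorphisms, so they descend. For the same reason $G$ induces a Riemannian metric on $\LL$, and thus the components of $\LL$ are second countable. Lastly each marked germ is the germ at $(x,1)$ of a marked bundle $\Sigma\times\GG$. For $u\in\mathfrak g$ the curve $t\mapsto c(x,\exp tu)$ is an integral curve of $\xi_u$, defined for all $t$. \qed

\subsection{The group of periods}

Let $L$ be the universal cover of the component of $\LL$ which contains $\mathfrak m$. Let $Z$ be the quotient of $\zz$ by a discrete subgroup. A \emph{$Z$-model} over an open set $V\subset L$ is a marked bundle $\mathcal Q$ which is a principal $Z$-bundle over $V$, such that the action is generated by $\zz$ and the projection lifts $c$. There are $\zz$-models over all small open sets: the structure of a neighborhood $V\times B$ as above is invariant under translations, so it extends to $V\times\zz$.

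\begin{lemm}\label{lemcovering}
Let $\mathcal Q\to V$ be a $Z$-model, let $\PP$ be a simply connected marked bundle and let $\tilde c:\PP\to V$ be a continuous lift of $c$. For each $z\in\PP$ and each $q\in\mathcal Q$ above $\tilde c(z)$ there is a unique marked morphism $\PP\to\mathcal Q$ which maps $z$ to $q$. It lies above $\tilde c$.
\end{lemm}
\emph{Proof} --- Since $c(z)=c(q)$, such a morphism exists on a connected neighborhood $O$ of $z$. It lies above $\tilde c$, by the uniqueness of lifts. Its translates by $Z$ give all the germs of marked morphisms above $\tilde c$ at all the points of $O$. So these germs form a covering space of $\PP$, and this covering is trivial. \qed

A marked morphism commutes with the action of $\zz$. Hence two $\zz$-models over a contractible open set are isomorphic, by an isomorphism which is unique up to a translation. Likewise a $Z$-model over such a set is a quotient of the $\zz$-model.

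Choose a good cover $(V_i)$ of $L$, with $\zz$-models over the $V_i$ and isomorphisms $\phi_{ij}$ over the intersections. Each $\phi_{ij}\phi_{jk}\phi_{ki}$ is the translation by a constant $\nu_{ijk}\in\zz$. These constants form a \v Cech cocycle, whose class $\nu$ does not depend on the choices. Since $H_1(L;\mathbb Z)=0$, for every Abelian group $A$ we have naturally
\begin{equation}\label{uct}
H^2(L;A)=\mathrm{Hom}\big(H_2(L;\mathbb Z),A\big).
\end{equation}
We define the \emph{group of periods} of $\mathfrak m$ to be
\[
\Lambda:=\nu\big(H_2(L;\mathbb Z)\big)\subset\zz.
\]

\begin{lemm}\label{lemperiods}
Let $\Lambda'\subset\zz$ be a discrete subgroup. There is a $\zz/\Lambda'$-model over $L$ if and only if $\Lambda\subset\Lambda'$.
\end{lemm}
\emph{Proof} --- Such a model is obtained by gluing the quotients by $\Lambda'$ of the local models. The possible gluing maps are the $\phi_{ij}$ composed with constant translations. They can be chosen to satisfy the cocycle condition if and only if the image of $\nu$ in $H^2(L;\zz/\Lambda')$ is zero. By (\ref{uct}) this means that $\Lambda\subset\Lambda'$. \qed

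We call a simply connected liquid bundle $\mathcal U$ \emph{maximal} if every germ of morphism from a simply connected liquid bundle $\PP$ to $\mathcal U$ extends to $\PP$.

\begin{theo}\label{thliquidmax}
There is a maximal liquid bundle which contains the germ $\mathfrak m$ if and only if $\Lambda$ is discrete. This bundle $\widehat\PP$ is then unique up to isomorphism. It is vertically complete, its Killing fields are global and complete, and the center $\zz$ generates a free action of $\zz/\Lambda$.
\end{theo}
\emph{Proof} --- \textbf{Step 1} --- Assume that $\Lambda$ is discrete, and let $\widehat\PP$ be a $\zz/\Lambda$-model over $L$. For $u\in\mathfrak g$ the field $\xi_u$ is an invariant lift to this principal bundle of a complete field, so it is complete. Since $L$ is simply connected, the universal cover of $\widehat\PP$ is a $\zz/\Lambda'$-model over $L$, for some $\Lambda'\subset\Lambda$. Lemma \ref{lemperiods} forces $\Lambda'=\Lambda$, so $\widehat\PP$ is simply connected.

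Consider a germ of morphism from a simply connected $\PP$ to $\widehat\PP$. It pulls back the marking to a germ of marking, which extends to $\PP$ by Proposition \ref{propinvariants}. The map $c$ then lifts to $L$, and Lemma \ref{lemcovering} extends the given germ. Hence $\widehat\PP$ is maximal.

\noindent\textbf{Step 2} --- Let $\mathcal U$ be any maximal bundle which contains $\mathfrak m$. If $\mathcal U'$ is another one, the identity of $\mathfrak m$ extends to morphisms in both directions. Their compositions fix a point, so they are the identity. This proves uniqueness.

Let $X$ be a Killing field of $\mathcal U$; it is global. For $|t|$ less than some $t_0$, the germ of $\exp(tX)$ at a base point extends to a morphism $\varphi_t$ of $\mathcal U$. Every point $z$ is reached from the base point by flows of fields $\xi_u$, and these flows commute with $\varphi_t$ and with $X$. So $t\mapsto\varphi_t(z)$ is an integral curve of $X$, defined for $|t|<t_0$. Thus $X$ is complete.

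\noindent\textbf{Step 3} --- It remains to show that the existence of $\mathcal U$ implies that $\Lambda$ is discrete. We mark $\mathcal U$ and lift $c$ to $\tilde c:\mathcal U\to L$. By Step 2 a group $Z'=\zz/\Lambda'$, with $\Lambda'$ discrete, acts freely on $\mathcal U$. Let $V\subset L$ be a small contractible open set, with $\zz$-model $V\times\zz$. By maximality, each point of $\tilde c^{-1}(V)$ is in the image of a marked morphism $V\times\zz\to\mathcal U$ above $V$. This morphism induces an open embedding of $V\times Z'$. Two such morphisms whose images meet differ by a translation, and so have the same image. Hence $\mathcal U/Z'\to L$ is a connected covering, and therefore a bijection. So $\mathcal U$ is a $Z'$-model over $L$, and $\Lambda\subset\Lambda'$ by Lemma \ref{lemperiods}. \qed

\subsection{Conclusion: the maximal extension of a space-time}

Let $\XX$ be a connected analytic space-time, and let $\mathfrak m$ be the germ of its frame bundle at a frame above a point $x$. A \emph{maximal extension} of $\XX$ is a simply connected, Hausdorff, analytic Lorentzian orbifold $\widehat\XX$ such that:
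\begin{itemize}
\item the germ $(\XX,x)$ is isometric to a germ of a chart of $\widehat\XX$;
\item every germ of isometry from a simply connected analytic space-time $\XX'$ to a chart of $\widehat\XX$ extends to a local isometry $\XX'\to\widehat\XX$.
\end{itemize}
In particular the universal cover of every connected analytic space-time which contains $\XX$ is mapped to $\widehat\XX$ by a local isometry. This map need not be injective, as the universal cover of Minkowski space minus a plane of codimension two shows.

\begin{theo}\label{thmain}
Let $\XX$ be a connected analytic space-time, with group of periods $\Lambda\subset\zz$, and let $\tor$ be the linear span of $\Lambda$.
\begin{enumerate}
\item[(a)] If $\Lambda$ is discrete and no element of $\tor$ has a horizon in $\widehat\PP$, then $\XX$ has a maximal extension. It is unique up to isometry and its Killing fields are complete. This applies to every $\XX$ whose algebra of local Killing fields has trivial center.
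\item[(b)] If $\Lambda$ is not discrete, $\XX$ has no maximal extension.
\item[(c)] Assume that $\Phi$ is empty and that $\Lambda$ is discrete. If an element of $\tor$ has a horizon in $\widehat\PP$ with constant non-zero surface gravity, then $\XX$ has no maximal extension.
\end{enumerate}
\end{theo}
\emph{Proof} --- \textbf{Step 1} --- We claim that a maximal extension exists if and only if $\Lambda$ is discrete and $\widehat\PP$ crystallizes, and that it is then $\widehat\PP/\GG$.

Assume that $\widehat\PP$ exists and crystallizes. A germ of isometry from a simply connected $\XX'$ to $\widehat\PP/\GG$ lifts to a germ of morphism on the universal cover of a component of the frame bundle of $\XX'$. This germ extends, by maximality. The extension commutes with $\GG$, so it descends to a local isometry. Hence $\widehat\PP/\GG$ is a maximal extension.

Conversely let $\widehat\XX=\mathcal U/\GG$ be a maximal extension, with $\mathcal U$ simply connected and containing $\mathfrak m$. Let $\PP$ be a simply connected liquid bundle. Each point of $\PP$ has a connected neighborhood $O$ isomorphic to an open subset of some $\Sigma\times\GG$, with $\Sigma$ a ball. A germ of morphism from a point of $O$ to $\mathcal U$ covers a germ of isometry. The latter extends to $\Sigma$, so the former extends to $\Sigma\times\GG$ and hence to $O$. The germs of morphisms from $\PP$ to $\mathcal U$ thus form a covering space of $\PP$, and each of them extends to $\PP$. So $\mathcal U$ is maximal, and the claim follows from Theorem \ref{thliquidmax}. This also proves (b) and the uniqueness.

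\noindent\textbf{Step 2} --- By Theorem \ref{thliquidmax}, $\widehat\PP$ satisfies the hypotheses of Theorem \ref{thanalytic}(c), and its toral Killing fields are the elements of $\tor$. Under the assumption of (a) it has therefore no liquid pair. Its complete Killing fields descend to the quotient. This proves (a).

\noindent\textbf{Step 3} --- Let $X\in\tor$ have a horizon with constant surface gravity $\kappa\neq0$. We use the local form of the extension of R\'acz and Wald \cite{RW}. Near a point of the horizon where $X\neq0$, there are Gaussian null coordinates in which $X=\partial_v$ and
\[
\mathsf g=2\,dv\,\big(dr+r\,h_a\,dx^a-rF\,dv\big)+\gamma_{ab}\,dx^adx^b.
\]
The coefficients are analytic functions of $(r,x)$, and $F=\kappa$ for $r=0$. Setting $V=e^{\kappa v}$ and $r=UV$ we get
\[
\mathsf g=\frac2\kappa\,dU\,dV+\frac{2U(\kappa-F)}{\kappa^2V}\,dV^2+\frac{2U}\kappa\,h_a\,dV\,dx^a+\gamma_{ab}\,dx^adx^b.
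\]
Since $\kappa-F$ is divisible by $UV$, this is an analytic Lorentzian metric on the simply connected product of $\{|UV|<\delta\}$ with a ball. In these coordinates $X=\kappa(V\partial_V-U\partial_U)$.

By maximality the spin frame bundle of this space-time is mapped to $\widehat\PP$. Let $z$ be the image of a frame at a point where $U=V=0$. Then $X(z)=\xi_u(z)$, where $u\in\mathfrak g$ generates a boost. Hence $z\cdot\exp(tu)=\exp(tX)z$ stays in the compact set $\mathbb Tz$ for all $t$. So $\widehat\PP$ does not crystallize, and (c) follows from Step 1. \qed

Generic metrics have no local Killing fields, and the same is true in many classes of vacuum metrics \cite{BCS}. In this case one can dispense with universal covers.

\begin{coro}\label{corfree}
Let $\XX$ be a connected analytic space-time without non-zero local Killing fields.
\begin{enumerate}
\item[(a)] The isometry classes of the germs obtained from $\XX$ by analytic continuation form a connected Hausdorff Lorentzian orbifold $\check\XX$. For every connected analytic space-time which contains $\XX$, the map which sends a point to its germ is a local isometry to $\check\XX$.
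\item[(b)] Assume that the only germs of isometries from $\XX$ to itself are those of the identity. Then, among the connected analytic space-times which contain $\XX$ and have this property, there is one in which all the others embed as open subsets. It is unique up to a unique isometry.
\end{enumerate}
\end{coro}
\emph{Proof} --- Since $\kk=0$, the components of $\LL$ are vertically complete liquid bundles without Killing fields, and the maps $c$ are morphisms. The full group $O(1,n-1)$ acts on $\LL$ by changes of frame. Let $\LL'$ be the union of the translates of the component of $\mathfrak m$; there are at most four of them. By Theorem \ref{thanalytic}(a), $\GG_0$ acts properly on $\LL'$. So does $O(1,n-1)$, in which $\GG_0$ has finite index. We set $\check\XX:=\LL'/O(1,n-1)$. The maps $c$ on the bundles of all orthonormal frames are equivariant, and this gives (a).

The regular part of $\check\XX$ is a connected manifold. Distinct frames of it have non-isomorphic germs, so it has the property in (b). For any other space-time with this property, $c$ is injective on the frame bundle. Hence it induces an open embedding in the regular part of $\check\XX$. Uniqueness holds because a local isometry from such a space-time to itself is the identity. \qed

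\section{Examples and discussion}\label{secdiscussion}

\subsection{Dense leaves}

Suppose that the leaf of a point $z'$ is dense. For each compact set $K\subset\GG$ the set $z'\cdot K$ is closed and has empty interior. It follows that every point $z$ forms a liquid pair with $z'$. By Theorem \ref{thsmooth}, a single point which lies on no horizon excludes dense leaves.

Complete solutions with dense leaves, whose existence was left open in \cite{HV}, do occur. Take $n=4$, let $\Gamma_0$ be the group of integral matrices in $\GG_0$, and set
\[
\PP:=(\Gamma_0\ltimes\mathbb Z^4)\backslash(\GG_0\ltimes\R^4),
\]
with the Maurer--Cartan form. This liquid bundle is complete and flat. In the notations of \cite{HV}, it solves all the field equations with $\varpi_A=\frac12\kappa_A^{cd}\alpha^{(2)}_{cd}\wedge\omega^{(6)}$. Indeed the curvature vanishes, $d\omega^{(6)}=0$, and all the other terms of $\nabla^\eta\varpi$ contain a product $\omega^i\wedge\omega^{(6)}$.

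The leaves correspond to the orbits of $\Gamma_0$ on the torus $\R^4/\mathbb Z^4$. By Borel's density theorem no non-trivial character of this torus has a finite orbit. So the action is ergodic and almost all leaves are dense. In agreement with Corollary \ref{corcomplete}, the universal cover crystallizes, to Minkowski space.

\subsection{The Taub--NUT metric}

The Taub metric lives on $(t_-,t_+)\times S^3$. Its two extensions across $t=t_+$ use angles $\psi_+$ and $\psi_-$ along the Hopf fibers, whose difference is a function of $t$ with a logarithmic singularity at $t_+$ \cite{Misner,HE}. Since the angles are periodic, some sequence of points converges in both extensions, and the differential of the transition map is unbounded along it.

Both extensions are simply connected. If a maximal extension existed, they would be mapped to it by local isometries which agree on the Taub region, and this would give a liquid pair in $\widehat\PP$. So the hypothesis of Theorem \ref{thmain}(a) cannot be dropped. The horizons here belong to the generator of the Hopf action, which is central and periodic.

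\subsection{The role of analyticity}

The Killing field of Theorem \ref{thhorizon} need not exist for smooth metrics. Write $\mathsf h=2\,du\,dv+dx^2$ and consider the boost $b(u,v,x)=(2u,v/2,x)$. Choose functions $\phi_j$ supported in small balls around the points $p_j=(3^{-j},1,0)$, such that $uv\neq0$ on these balls and all their images under the powers of $b$ are disjoint. Set
\[
\phi:=\sum_{j\geq1}\sum_{k\in\mathbb Z}\phi_j\circ b^k.
\]
Each inner sum is locally finite. If the $\phi_j$ are small enough, $\phi$ is smooth, and $b$ is an isometry of $e^{2\phi}\mathsf h$.

Let $s$ be the scalar curvature of this metric. By arbitrarily small changes of the Taylor coefficients of $\phi_j$ of orders $3,5,\dots,2n+1$, we can make the differentials of $s,\Box s,\dots,\Box^{n-1}s$ independent at $p_j$. Then every Killing field vanishes near $p_j$, and there is no non-zero Killing field near $(0,1,0)$. Nevertheless $b^k$ maps $(2^{-k},1,0)$ to $(1,2^{-k},0)$ with unbounded differential. The quotient of the frame bundle by $b$ is a vertically complete liquid bundle which does not crystallize.

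\subsection{What remains open}

If $\XX$ is an Einstein manifold then so is $\widehat\PP$, by analyticity, and the surface gravity of a Killing horizon is locally constant. Theorem \ref{thmain} then decides whether a maximal extension exists, except when $\Lambda$ is discrete and the elements of $\tor$ have horizons, all of which are degenerate. We do not have a criterion for this case.

Our results concern the existence of the space-time. They hold whatever the auxiliary fields $\varpi$ of \cite{HV} are, and they do not address the other question raised there, namely under which conditions the sources created by these fields vanish.

\section{Annex}

\subsection{Invariants and Killing fields}

The \emph{invariants} of a liquid bundle are the components of $R$ and $\Phi$, together with all their iterated derivatives along the fields $\xi_u$. We use the following classical facts on analytic coframes, due to E. Cartan, K. Nomizu \cite{Nomizu} and A.M. Amores \cite{Amores}; see also \cite{Gromov}.

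\begin{prop}\label{propinvariants}
For analytic liquid bundles:
\begin{enumerate}
\item[(a)] the germs at two points are isomorphic if and only if all the invariants take the same values at these points;
\item[(b)] the germs of Killing fields form a locally constant sheaf, and a non-zero germ does not vanish at its base point;
\item[(c)] a tangent vector is the value of a germ of Killing field if and only if it is annihilated by the differentials of all the invariants.
\end{enumerate}
\end{prop}

\begin{lemm}\label{lembox}
Let $z$ be a point of an analytic liquid bundle and let $\kk$ be the algebra of germs of Killing fields at $z$. The map $(z_1,X)\mapsto(z_1,\exp(X)z_1)$, defined near $(z,0)$, parametrizes a neighborhood of $(z,z)$ in the set of pairs of points with isomorphic germs. Moreover, on a small submanifold through $z$ which is complementary to the orbit of $\kk$, distinct points have non-isomorphic germs.
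\end{lemm}
\emph{Proof} --- Let $m:=\dim\kk$. By (b) and (c) there are $N-m$ invariants which form a submersion $I$ near $z$, and the kernel of $dI_z$ is the tangent space to the orbit. The pairs with isomorphic germs lie in $\{I(z_1)=I(z_2)\}$, which is a manifold of dimension $N+m$ near $(z,z)$. The given map is an immersion between manifolds of this same dimension, so it is a local diffeomorphism. The pairs in its image have isomorphic germs. For the last claim, $I$ is injective on a small complementary submanifold. \qed

\subsection{Definable sets}

We refer to \cite{vdD,DM} for o-minimal structures on the real field. The structure $\R_{\mathrm{an}}$ is the one generated by the functions which are analytic in a neighborhood of a compact cube, restricted to this cube. It is o-minimal and admits analytic cell decomposition.

\begin{prop}\label{proptame}
\begin{enumerate}
\item[(a)] \emph{(Frisch \cite{Frisch}.)} The ring of germs of analytic functions along a compact cube is Noetherian.
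\item[(b)] \emph{(\cite{vdD,DM}.)} In an o-minimal structure, a definable set $A$ has finitely many connected components, and they are definable. If $A\neq\emptyset$, then $\dim(\overline A\setminus A)<\dim A$. Here $\dim$ is the largest dimension of a $C^1$ submanifold contained in the set.
\item[(c)] \emph{(Speissegger \cite{Speissegger}.)} There is an o-minimal expansion of $\R_{\mathrm{an}}$, its Pfaffian closure, with the following property. Let $U\subset\R^p$ be open, connected and definable, and let $F_1,\dots,F_p$ be definable $C^1$ functions on $U\times\R$. Then every $C^1$ function $h$ on $U$ such that $\partial_ih=F_i(x,h)$ for all $i$ is definable.
\end{enumerate}
\end{prop}

\begin{lemm}\label{lemprimitive}
Let $A$ be an analytic submanifold of a Euclidean space, definable in $\R_{\mathrm{an}}$. Let $h$ be an analytic function on $A$ such that $dh:TA\to\R$ is definable in $\R_{\mathrm{an}}$. Then $h$ is definable in the Pfaffian closure of $\R_{\mathrm{an}}$.
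\end{lemm}
\emph{Proof} --- Decompose $A$ into finitely many analytic cells. Each cell is the image of a connected open definable set by a definable analytic diffeomorphism $\sigma$. The partial derivatives of $h\circ\sigma$ are analytic and definable in $\R_{\mathrm{an}}$. So $h\circ\sigma$ is definable in the Pfaffian closure, by Proposition \ref{proptame}(c). \qed

\begin{thebibliography}{99}

\bibitem{AM} R. Almeida, P. Molino, \emph{Suites d'Atiyah et feuilletages transversalement complets}, C. R. Acad. Sci. Paris S\'er. I 300 (1985), 13--15.

\bibitem{Amores} A.M. Amores, \emph{Vector fields of a finite type $G$-structure}, J. Differential Geom. 14 (1979), 1--6.

\bibitem{BM} C. Bavard, P. Mounoud, \emph{Extensions maximales et classification des tores lorentziens munis d'un champ de Killing}, arXiv:1510.01253.

\bibitem{BCS} R. Beig, P.T. Chru\'sciel, R. Schoen, \emph{KIDs are non-generic}, Ann. Henri Poincar\'e 6 (2005), 155--194.

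\bibitem{CBG} Y. Choquet-Bruhat, R. Geroch, \emph{Global aspects of the Cauchy problem in general relativity}, Comm. Math. Phys. 14 (1969), 329--335.

\bibitem{Chrusciel} P.T. Chru\'sciel, \emph{Conformal boundary extensions of Lorentzian manifolds}, J. Differential Geom. 84 (2010), 19--44.

\bibitem{CC} P.T. Chru\'sciel, J. Cortier, \emph{Maximal analytic extensions of the Emparan--Reall black ring}, arXiv:0807.2309.

\bibitem{CF} M. Crainic, R.L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157 (2003), 575--620.

\bibitem{DG} G. D'Ambra, M. Gromov, \emph{Lectures on transformation groups: geometry and dynamics}, Surveys in Differential Geometry 1 (1991), 19--111.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries, C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

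\bibitem{FS} R.L. Fernandes, I. Struchiner, \emph{The global solutions to a Cartan's realization problem}, arXiv:1907.13614.

\bibitem{Frisch} J. Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. 4 (1967), 118--138.

\bibitem{Gromov} M. Gromov, \emph{Rigid transformations groups}, in G\'eom\'etrie diff\'erentielle (Paris, 1986), Hermann, 1988, 65--139.

\bibitem{HE} S.W. Hawking, G.F.R. Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem{HV} F. H\'elein, D. Vey, \emph{Curved space-times by crystallization of liquid fiber bundles}, Found. Phys. 47 (2017), 1--41.

\bibitem{Misner} C.W. Misner, \emph{Taub--NUT space as a counterexample to almost anything}, in Relativity Theory and Astrophysics I, Amer. Math. Soc., 1967, 160--169.

\bibitem{MI} V. Moncrief, J. Isenberg, \emph{Symmetries of cosmological Cauchy horizons}, Comm. Math. Phys. 89 (1983), 387--413.

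\bibitem{Nomizu} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960), 105--120.

\bibitem{Palais1} R.S. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. 22 (1957).

\bibitem{Palais2} R.S. Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann. of Math. 73 (1961), 295--323.

\bibitem{PdM1} J. Pierard de Maujouy, \emph{Dirac spinors on generalised frame bundles: a frame bundle formulation for Einstein--Cartan--Dirac theory}, arXiv:2201.01108.

\bibitem{PdM2} J. Pierard de Maujouy, \emph{A local generalisation of frame bundles}, arXiv:2509.07749.

\bibitem{Popov1} V.A. Popov, \emph{Analytic extension of locally defined Riemannian manifolds}, Math. Notes 36 (1984), 776--781.

\bibitem{Popov2} V.A. Popov, \emph{Generalization of the notion of completeness of a Riemannian analytic manifold}, Itogi Nauki i Tekhniki Sovrem. Mat. Pril. Temat. Obz. 181 (2020), 84--101.

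\bibitem{RW} I. R\'acz, R.M. Wald, \emph{Extensions of spacetimes with Killing horizons}, Class. Quantum Grav. 9 (1992), 2643--2656.

\bibitem{Sbierski} J. Sbierski, \emph{Uniqueness and non-uniqueness results for spacetime extensions}, arXiv:2208.07752.

\bibitem{Speissegger} P. Speissegger, \emph{The Pfaffian closure of an o-minimal structure}, J. Reine Angew. Math. 508 (1999), 189--211.

\bibitem{Zeghib} A. Zeghib, \emph{Isometry groups and geodesic foliations of Lorentz manifolds. Part I: Foundations of Lorentz dynamics}, Geom. Funct. Anal. 9 (1999), 775--822.

\end{thebibliography}

\end{document}
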